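\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{propD}{Proposition D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem*{settE}{Setting [$\mathcal{E}$]}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\Ne}{N_{\mathrm{edg}}}
\newcommand{\Nv}{N_{\mathrm{vert}}}
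\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\tchi}{\widetilde{\chi}}

\begin{document}

\begin{abstract}
We give a short proof of B.~Marchionna's theorem that the zeta function of a unimodular edge-weighted graph, evaluated at~$-1$, is the reciprocal of the Euler--Poincar\'e characteristic. The proof compares two Laurent coefficients in one linear system, and it removes the original restriction on the cycles of the graph. The same system gives the convergence criterion and the determinant formula for the double-coset zeta functions of weakly locally $\infty$-transitive or (P)-closed actions on trees. For (P)-closed actions we obtain the Euler--Poincar\'e identity when the quotient graph is a tree, and we show that it may fail when the quotient has a loop.
\end{abstract}

\title[The Euler--Poincar\'e identity for groups acting on trees]{A short proof of the Euler--Poincar\'e identity\\ for groups acting on trees}
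\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection*{Background and motivation}
Let $H$ and $K$ be subgroups of a group $G$ such that all the sets $HgK/K$ are finite, and let $a_n$ count the double cosets $HgK$ with $|HgK/K|=n$. The triple $(G,H,K)$ has the \emph{double-coset property} if every $a_n$ is finite. It has \emph{polynomial double-coset growth} if $a_n$ is bounded by a polynomial in $n$. In the latter case the \emph{double-coset zeta function}
\[
\zeta_{G,H,K}(s)=\sum_{HgK\in H\backslash G/K}|HgK/K|^{-s}
\]
converges in a right half-plane.

These functions were introduced by I.~Castellano, G.~Chinello and T.~Weigel~\cite{ccw}. For several unimodular totally disconnected locally compact (=~t.d.l.c.) groups $G$ and compact open subgroups $K$, they established the \emph{Euler--Poincar\'e identity}
\begin{equation}\label{eq:EP}
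\tchi_G=\zeta_{G,K,K}(-1)^{-1}\mu_K.
\end{equation}
Here $\tchi_G$ is the Euler--Poincar\'e characteristic of $G$, and $\mu_K$ is the Haar measure giving $K$ volume~$1$. They asked for which pairs $(G,K)$ the identity holds \cite[Question~G(b)]{ccw}. B.~Marchionna~\cite{mar} studied this question for groups acting on trees, through a zeta function attached to the quotient graph. Our main purpose is to give a simple proof of her theorem on that function.

\begin{conv}\label{conv}
Graphs are as in J-P.~Serre's book~\cite{ser}. Every action on a tree is assumed to have no edge inversions and a finite quotient graph. The tree is locally finite and has an edge, and adjacent vertices have incomparable stabilisers. Values at $s=-1$ always refer to meromorphic continuations. In particular, a reciprocal takes the value $0$ at a pole.
\end{conv}

\subsection*{The Euler--Poincar\'e identity for edge-weighted graphs}
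Let $\Gamma$ be a graph with an edge weight $\omega$, and let $u$ be a vertex or an edge. The Dirichlet series $\caZ_{\Gamma,u\to u}(s)$ counts weighted paths from $u$ to $u$. Its definition, together with those of unimodularity and of the characteristic $\chi(\Gamma,u)$, is recalled in Section~\ref{s:prel}.

\begin{thmA}[cf.~Section~\ref{sus:A}]
Let $\Gamma$ be a finite connected non-empty graph, and let $\omega\colon E\Gamma\to\Z_{\geq2}$ satisfy $\max\{\omega(a),\omega(\bar a)\}\geq3$ for all $a\in E\Gamma$. If $(\Gamma,\omega)$ is unimodular, then
\[
\caZ_{\Gamma,u\to u}(-1)^{-1}=\chi(\Gamma,u),\qquad\forall\,u\in\Gamma.
\]
\end{thmA}

This is \cite[Theorem~E]{mar} without its hypothesis that $\Gamma$ has no cycles of length $\geq2$. The only earlier proof we know is the one in \cite[\S\S6--7]{mar}. It develops splitting formulae at vertices, segments and loops, expresses $\chi(\Gamma,u)$ through a maximal subtree, and runs two inductions on the number of edges.

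We do not cut the graph. Instead, we count the paths from $u$ to all vertices and edges at once. For every $s$, the vertex counts minus the edge counts add up to $1$. At $s=-1$, the counts are proportional to the terms of the alternating sum defining $\chi(\Gamma,u)$. These two facts give the theorem, except that a pole might intervene. The leading coefficient of a harmful pole would be a circulation on $\Gamma$, and a sum of squares rules this out.

Our transfer matrix is the one of~\cite{mar}. Passing between its edge variables and vertex variables is the device behind H.~Bass's proof of the Ihara formula~\cite{bass}. The role of circulations at the eigenvalue $1$ is familiar from that paper and from K.~Hashimoto's~\cite{has}. The closest analogues of Theorem~A concern Poincar\'e series, whose value at $0$ is an inverse Euler characteristic. This was proved by N.~V.~Dang and G.~Rivi\`ere for negatively curved surfaces~\cite{dr}, by N.~Anantharaman for finite graphs~\cite{ana}, and by N.-B.~Dang and V.~Mehmeti for non-Archimedean Schottky groups~\cite{dm}. The last paper also proceeds by studying the poles of a resolvent. Those results concern free actions, and we do not use them.

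\subsection*{Polynomial growth and determinant formulae}
Two classes of actions are considered in~\cite{mar}, the \emph{weakly locally $\infty$-transitive} ones and the \emph{(P)-closed} ones (cf.~Section~\ref{sus:orbits}). A single matrix, indexed by the edges of the quotient graph, serves for both. This leads to a common proof of \cite[Theorems~A and~B]{mar}.

\begin{thmB}[cf.~Section~\ref{sus:B}]
Let $(G,T)$ be a weakly locally $\infty$-transitive or (P)-closed action as in Convention~\ref{conv}, with quotient graph $\Gamma$. For any vertices or edges $x,y$ of $T$, the following are equivalent:
\begin{itemize}
\item[(i)] $(G,G_x,G_y)$ has the double-coset property;
\item[(ii)] $(G,G_x,G_y)$ has polynomial double-coset growth;
\item[(iii)] no edge stabiliser fixes an end of $T$.
\end{itemize}
If they hold, there are explicit $|E\Gamma|\times|E\Gamma|$ matrices $\caE(s)$ and $\caU(s)$ of entire functions and an explicit integer $\epsilon$ such that
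\[
\zeta_{G,G_x,G_y}(s)=\frac{\det(I-\caE(s)+\caU(s))}{\det(I-\caE(s))}+\epsilon.
\]
\end{thmB}

\subsection*{The Euler--Poincar\'e identity for groups}
The argument for Theorem~A then applies directly to groups.

\begin{corC}[cf.~Section~\ref{sus:C}]
Let $G$ be a unimodular t.d.l.c.~group acting on a tree $T$ as in Convention~\ref{conv}, with compact open vertex stabilisers. Suppose that the action is weakly locally $\infty$-transitive, or that it is (P)-closed and $G\backslash T$ is a tree. Then \eqref{eq:EP} holds for every vertex or edge stabiliser $K$ such that $(G,K,K)$ has polynomial double-coset growth.
\end{corC}

In \cite[Corollary~F]{mar} the identity is stated, for both classes, when the quotient is a tree with loops attached. Corollary~C covers all of that statement except the (P)-closed actions whose quotient has a loop. In this remaining case the statement is false.

\begin{propD}[cf.~Section~\ref{s:ex}]
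There is a (P)-closed action $(G,T)$ as in Convention~\ref{conv}, with $G$ a unimodular t.d.l.c.~group and with compact open vertex stabilisers, which has the following properties. The quotient is a single loop with $\omega(a)=\omega(\bar a)\geq3$. For every vertex stabiliser $K$, the triple $(G,K,K)$ has polynomial double-coset growth, but \eqref{eq:EP} fails.
\end{propD}

The reduction of the (P)-closed case in \cite[\S7.2]{mar} evaluates a quotient of determinants at $s=-1$. In the presence of a loop this quotient can take the form $0/0$, so its value need not be determined by the matrices at $s=-1$. Theorem~E of~\cite{mar} does not depend on that reduction.

\subsection*{Structure of the paper}
Section~\ref{s:prel} fixes the definitions, and Section~\ref{s:main} contains the whole proof of Theorem~A. Theorem~B and Corollary~C are proved in Section~\ref{s:groups}, and Proposition~D in Section~\ref{s:ex}. No result of~\cite{mar} is assumed.

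\section{Notation and preliminaries}\label{s:prel}

\subsection{Graphs}
A graph $\Gamma=V\Gamma\sqcup E\Gamma$ has origin and terminus maps $o,t\colon E\Gamma\to V\Gamma$, and each edge $a$ has a reverse $\bar a\neq a$ with $o(\bar a)=t(a)$. We fix a set $E\Gamma^+$ containing one edge from each pair $\{a,\bar a\}$. For $u\in\Gamma$, put $U=\{u\}$ if $u$ is a vertex and $U=\{u,\bar u\}$ if $u$ is an edge. The indicator function of a set $S$ is written $\one_S$.

A \emph{path} of length $n\geq1$ is a sequence of edges $(a_1,\dots,a_n)$ with $t(a_i)=o(a_{i+1})$ for $i<n$. Backtracking is allowed. A path in a tree without backtracking is a \emph{geodesic}.

A \emph{circulation} on a finite graph is a map $\varphi\colon E\Gamma\to\C$ such that
\[
\varphi(\bar a)=-\varphi(a)\quad(a\in E\Gamma),\qquad\qquad\sum_{t(a)=c}\varphi(a)=0\quad(c\in V\Gamma).
\]
The sum over the edges with $o(a)=c$ then vanishes too. The support of a circulation spans a subgraph without leaves, so on a finite tree every circulation is zero.

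\subsection{The zeta function of an edge-weighted graph}
By an \emph{edge-weighted graph} we mean a finite connected non-empty graph $\Gamma$ with a map $\omega\colon E\Gamma\to\Z_{\geq2}$. For a path $\frp=(a_1,\dots,a_n)$, put
\[
\Ne(\frp)=\prod_{i=1}^{n-1}\big(\omega(a_{i+1})-\one_{\{\bar a_i\}}(a_{i+1})\big),\qquad \Nv(\frp)=\omega(a_1)\Ne(\frp).
\]

\begin{defn}[{\cite[\S5.4]{mar}}]\label{def:Z}
If $u$ is a vertex, let $\caZ_{\Gamma,u\to u}(s)=1+\sum_\frp\Nv(\frp)^{-s}$, summed over the paths of length $\geq1$ from $u$ to $u$. If $u$ is an edge, let $\caZ_{\Gamma,u\to u}(s)=1+\sum_\frp\Ne(\frp)^{-s}$, summed over the paths of length $\geq2$ whose first and last edges lie in $U$.
\end{defn}

\subsection{The Euler--Poincar\'e characteristic}
\begin{defn}\label{def:chi}
An edge-weighted graph is \emph{unimodular} if there is a map $m\colon\Gamma\to\R_{>0}$, called a \emph{mass}, such that
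\begin{equation}\label{eq:mass}
m(a)=m(\bar a)=\omega(a)\,m(o(a)),\qquad\forall\,a\in E\Gamma.
\end{equation}
In that case we set
\[
\chi(\Gamma,u)=\frac1{m(u)}\Big(\sum_{c\in V\Gamma}m(c)-\sum_{a\in E\Gamma^+}m(a)\Big).
\]
\end{defn}

Since $\Gamma$ is connected, every complex solution of \eqref{eq:mass} is a scalar multiple of $m$. In particular $\chi(\Gamma,u)$ does not depend on the mass.

\begin{rem}\label{rem:chi}
Let $G$ act on a tree $T$, with quotient map $\pi\colon T\to\Gamma$. The \emph{standard edge weight} is $\omega(\pi(e))=|G_{o(e)}:G_e|$, the number of lifts of $\pi(e)$ with origin $o(e)$. Incomparability of adjacent vertex stabilisers means exactly that $\omega\geq2$.

Suppose that $G$ is a unimodular t.d.l.c.~group with Haar measure $\mu$, that the vertex stabilisers are compact open, and that $\Gamma$ is finite. Conjugate subgroups have equal volume, so $m(\pi(x))=1/\mu(G_x)$ is well defined, and it is a mass. By \cite[Theorem~B and Corollary~C]{ccw}, one has $\tchi_G=\big(\sum_{V\Gamma}m-\sum_{E\Gamma^+}m\big)\mu$. That is,
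\begin{equation}\label{eq:chiG}
\tchi_G=\chi(\Gamma,\pi(x))\,\mu_{G_x},\qquad\forall\,x\in T.
\end{equation}
In~\cite{mar}, the pair $(\Gamma,\omega)$ is called unimodular when the deck transformation group of its universal covering tree is unimodular, and $\chi(\Gamma,u)$ is defined by \eqref{eq:chiG} for that group. Such a pair is therefore unimodular in our sense, with the same characteristic.
\end{rem}

\section{The behaviour at $s=-1$}\label{s:main}

In this section we prove Theorem~A. The argument sees only the value and the derivative of the transfer matrix at $s=-1$. We state it in those terms, so that it can be reused in Section~\ref{s:groups}.

\subsection{A linear system}
\begin{settE}
Let $(\Gamma,\omega)$ be an edge-weighted graph and let $u\in\Gamma$. Let $\caE(s)$ be an $E\Gamma\times E\Gamma$ matrix of entire functions such that $\det(I-\caE(s))$ is not identically zero and
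\begin{equation}\label{eq:E-1}
\caE(-1)(a,b)=\begin{cases}\omega(b)-\one_{\{\bar a\}}(b),&\text{if }t(a)=o(b);\\0,&\text{otherwise.}\end{cases}
\end{equation}
Define row vectors indexed by $E\Gamma$ by
\[
\beta_s(b)=\one_U(b)+\one_U(o(b))\,\omega(b)^{-s},\qquad f_s=\beta_s\,(I-\caE(s))^{-1}.
\]
For $c\in V\Gamma$ and $b\in E\Gamma$, put
\begin{equation}\label{eq:defZ}
Z_s(c)=\one_U(c)+\sum_{t(a)=c}f_s(a),\qquad Z_s(b)=f_s(b)+f_s(\bar b)-\one_U(b).
\end{equation}
All these functions of $s$ are meromorphic on $\C$.
\end{settE}

If $(\Gamma,\omega)$ has a mass $m$, we consider the following bilinear form on the space of circulations, where $\caE'$ is the derivative in $s$:
\[
Q(\varphi,\psi)=\sum_{a,b\in E\Gamma}\varphi(a)\,\caE'(-1)(a,b)\,\frac{\psi(b)}{m(b)}.
\]

\begin{prop}\label{prop:key}
In Setting \textup{[$\caE$]}, suppose that $(\Gamma,\omega)$ is unimodular and that $Q$ is non-degenerate. Then $Z_s(u)^{-1}$ takes the value $\chi(\Gamma,u)$ at $s=-1$.
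\end{prop}

\begin{proof}
Normalise the mass so that $m(u)=1$. We start from two identities. The first is
\begin{equation}\label{eq:euler}
\sum_{c\in V\Gamma}Z_s(c)-\sum_{b\in E\Gamma^+}Z_s(b)=1.
\end{equation}
Indeed, each $f_s(a)$ occurs once in each sum, and the indicator terms contribute $1$. For the second, \eqref{eq:E-1} gives
\[
\big(\beta_{-1}+f_s\,\caE(-1)\big)(b)=\one_U(b)+\omega(b)Z_s(o(b))-f_s(\bar b).
\]
Hence the equation $f_s=\beta_s+f_s\,\caE(s)$ can be written as
\begin{equation}\label{eq:rec}
Z_s(b)-\omega(b)Z_s(o(b))=\Big(\beta_s-\beta_{-1}+f_s\big(\caE(s)-\caE(-1)\big)\Big)(b).
\end{equation}

Let $k\geq0$ be the least integer such that $(s+1)^kf_s$ is holomorphic at $-1$, and expand
\[
(s+1)^kf_s=\varphi+O(s+1),\qquad (s+1)^kZ_s=Y_0+(s+1)Y_1+O\big((s+1)^2\big).
\]
Multiply \eqref{eq:rec} by $(s+1)^k$ and let $s\to-1$. The right-hand side tends to zero, so $Y_0(b)=\omega(b)Y_0(o(b))$. Also $Y_0(b)=Y_0(\bar b)$, by \eqref{eq:defZ}. Thus $Y_0$ solves \eqref{eq:mass}, and $Y_0=Y_0(u)\,m$. Now \eqref{eq:euler} yields
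\[
Y_0(u)\,\chi(\Gamma,u)=\begin{cases}1,&\text{if }k=0;\\0,&\text{if }k\geq1.\end{cases}
\]
If $k=0$, this is the claim. If $k\geq1$ and $Y_0(u)\neq0$, then $Z_s(u)$ has a pole at $-1$ and $\chi(\Gamma,u)=0$, so the claim holds again.

It remains to exclude the case where $k\geq1$ and $Y_0=0$. In this case $\varphi\neq0$ by the minimality of $k$, and \eqref{eq:defZ} shows that $\varphi$ is a circulation. The next coefficient in \eqref{eq:rec} is
\[
Y_1(b)-\omega(b)Y_1(o(b))=\big(\varphi\,\caE'(-1)\big)(b).
\]
Let $\psi$ be any circulation. Multiplying by $\psi(b)/m(b)$ and summing over $b\in E\Gamma$, we get
\[
Q(\varphi,\psi)=\sum_{b}\psi(b)\frac{Y_1(b)}{m(b)}-\sum_b\psi(b)\frac{Y_1(o(b))}{m(o(b))}.
\]
In the first sum, the terms of $b$ and $\bar b$ cancel. In the second, the terms with a given origin add up to zero. So $Q(\varphi,\psi)=0$ for all $\psi$, contrary to non-degeneracy.
\end{proof}

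\subsection{Proof of Theorem A}\label{sus:A}
Take
\begin{equation}\label{eq:bass}
\caE(s)(a,b)=\begin{cases}\Ne(a,b)^{-s},&\text{if }t(a)=o(b);\\0,&\text{otherwise,}\end{cases}
\end{equation}
which satisfies \eqref{eq:E-1}. A path of length $3$ with $\Ne=1$ would have the form $(a,\bar a,a)$ with $\omega(a)=\omega(\bar a)=2$, and this is excluded by hypothesis. Hence $\caE(s)^2\to0$ as $\Real(s)\to+\infty$. We are therefore in Setting~[$\caE$], and $f_s=\sum_{n\geq0}\beta_s\caE(s)^n$ converges absolutely when $\Real(s)$ is large.

Expand the matrix products. If $u$ is a vertex, $f_s(b)$ is the sum of $\Nv(\frp)^{-s}$ over the paths from $u$ with last edge $b$. If $u$ is an edge, it is the sum of $\Ne(\frp)^{-s}$ over the paths with first edge in $U$ and last edge $b$. In both cases $Z_s(u)=\caZ_{\Gamma,u\to u}(s)$. (For an edge, the two paths of length $1$ and the term $-\one_U(u)$ give the constant term $1$.)

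To compute $Q$, put
\[
\lambda(b)=\omega(b)\log\omega(b)-(\omega(b)-1)\log(\omega(b)-1)>0.
\]
If $t(a)=o(b)$, then $\caE'(-1)(a,b)=-\omega(b)\log\omega(b)+\one_{\{\bar a\}}(b)\lambda(b)$. The first term does not depend on $a$, so it disappears when summed against a circulation. This leaves
\begin{equation}\label{eq:Q}
Q(\varphi,\psi)=-\sum_{b\in E\Gamma}\frac{\lambda(b)}{m(b)}\,\varphi(b)\psi(b).
\end{equation}
If $\varphi\neq0$ and $\psi$ is its complex conjugate, this number is negative. So $Q$ is non-degenerate, and Proposition~\ref{prop:key} applies.\qed

\section{Double-coset zeta functions for groups acting on trees}\label{s:groups}

We now show that double-coset zeta functions fit into Setting~[$\caE$]. Throughout, $(G,T)$ is an action as in Convention~\ref{conv}, with quotient map $\pi\colon T\to\Gamma$ and standard edge weight $\omega$. Counting cosets in place of double cosets, and finding a periodic ray by the pigeonhole principle, are both ideas from \cite[\S5]{mar}.

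\subsection{Orbit sizes}\label{sus:orbits}
The action is \emph{weakly locally $\infty$-transitive} if any two geodesics with the same initial vertex and the same image in $\Gamma$ lie in one $G$-orbit. It is \emph{(P)-closed} if $G$ is a closed subgroup of $\Aut(T)$ with Tits' property~(P) \cite[\S4.2]{tits}. We only need the case of~(P) for a single edge $e$: every $g\in G_e$ is a product $g^-g^+$ of elements of $G_e$, where $g^-$ and $g^+$ fix pointwise the components of $T\setminus\{e,\bar e\}$ containing $o(e)$ and $t(e)$, respectively. From now on the action is assumed to be of one of these two kinds.

\begin{lem}\label{lem:orb}
For every geodesic $(e_1,\dots,e_n)$ in $T$,
\[
|G_{e_1}\cdot e_n|=\prod_{i=1}^{n-1}|G_{e_i}\cdot e_{i+1}|,\qquad |G_{o(e_1)}\cdot e_n|=\omega(\pi(e_1))\,|G_{e_1}\cdot e_n|.
\]
In the weakly locally $\infty$-transitive case, $|G_{e_i}\cdot e_{i+1}|=\Ne(\pi(e_i),\pi(e_{i+1}))$.
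\end{lem}

\begin{proof}
Let $H_i$ be the pointwise stabiliser of $(e_1,\dots,e_i)$. An element fixing $o(e_1)$ and $e_n$ lies in $H_n$, and $|H_i:H_{i+1}|=|H_i\cdot e_{i+1}|$. So the two formulae follow once we know that $H_i\cdot e_{i+1}=G_{e_i}\cdot e_{i+1}$.

In the (P)-closed case, write $g\in G_{e_i}$ as $g^-g^+$. Then $g^-\in H_i$ and $g\cdot e_{i+1}=g^-\cdot e_{i+1}$.

In the other case, let $S$ be the set of lifts $e'$ of $\pi(e_{i+1})$ such that $(e_i,e')$ is a geodesic. It has $\Ne(\pi(e_i),\pi(e_{i+1}))$ elements, and $H_i\cdot e_{i+1}\subseteq G_{e_i}\cdot e_{i+1}\subseteq S$. For $e'\in S$, some element of $G$ maps $(e_1,\dots,e_i,e_{i+1})$ to $(e_1,\dots,e_i,e')$, and it lies in $H_i$. Hence the three sets coincide.
\end{proof}

For $a,b\in E\Gamma$, choose a lift $e$ of $a$ and define
\begin{equation}\label{eq:EG}
\caE(s)(a,b)=\sum_{e'}|G_e\cdot e'|^{-s-1},
\end{equation}
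where $e'$ runs over the lifts of $b$ such that $(e,e')$ is a geodesic. The sum does not depend on $e$, and counting its terms gives \eqref{eq:E-1}. By Lemma~\ref{lem:orb}, the entry $\caE(s)^n(a,b)$ is the sum of $|G_e\cdot e_{n+1}|^{-s-1}$ over the geodesics $(e,e_2,\dots,e_{n+1})$ with $\pi(e_{n+1})=b$. In the weakly locally $\infty$-transitive case, the same lemma shows that \eqref{eq:EG} is the matrix \eqref{eq:bass}.

\subsection{Proof of Theorem B}\label{sus:B}
The double cosets in $G_x\backslash G/G_y$ correspond to the $G_x$-orbits on $G\cdot y$, and $|G_xgG_y/G_y|$ is the size of the corresponding orbit. Thus
\begin{equation}\label{eq:cosets}
\zeta_{G,G_x,G_y}(s)=\sum_{z\in G\cdot y}|G_x\cdot z|^{-s-1}.
\end{equation}
Put $d=|E\Gamma|$. We distinguish two cases.

\smallskip
\emph{Case 1: some geodesic $(e_1,\dots,e_{d+1})$ is fixed by $G_{e_1}$.} We show that (i)--(iii) all fail. By Lemma~\ref{lem:orb}, $G_{e_l}$ fixes $e_{l+1}$ for every $l\leq d$. Choose $i<j$ and $g\in G$ with $e_j=g\cdot e_i$, and put $e=e_i$. Concatenate the paths $g^r\cdot(e_i,\dots,e_{j-1})$ for $r\geq0$. Any two consecutive edges of the result form a translate of some $(e_l,e_{l+1})$. So we obtain a ray which is fixed by $G_e$, and (iii) fails.

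In particular $G_e\subseteq G_{g^r\cdot e}$, whence
\[
|G_x\cdot g^ry|\leq|G_x\cdot e|\,|G_e\cdot g^ry|\leq|G_x\cdot e|\,|G_{g^r\cdot e}\cdot g^ry|=|G_x\cdot e|\,|G_e\cdot y|.
\]
The set $\{g^ry\mid r\geq0\}$ is infinite, because $g^ry$ stays at constant distance from $g^re$. Hence $G\cdot y$ contains infinitely many $G_x$-orbits of bounded size, and (i) and (ii) fail.

\smallskip
\emph{Case 2: there is no such geodesic.} If $G_e$ fixed an end, it would fix the ray to that end which begins with $e$ or $\bar e$. So (iii) holds. Moreover $\caE(s)^d\to0$ as $\Real(s)\to+\infty$. We are therefore in Setting~[$\caE$] with $u=\pi(x)$, and $f_s=\sum_{n\geq0}\beta_s\caE(s)^n$ converges absolutely when $\Real(s)$ is large.

Call an edge of $T$ \emph{outward} if it is the last edge of a geodesic that starts at $x$ (if $x$ is a vertex), or whose first edge is $x$ or $\bar x$ (if $x$ is an edge). This geodesic is unique. By Lemma~\ref{lem:orb}, $(\beta_s\caE(s)^n)(b)$ is the sum of $|G_x\cdot e|^{-s-1}$ over the outward lifts $e$ of $b$ whose geodesic has length $n+1$. So $f_s(b)$ is the same sum over all outward lifts of $b$.

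Every vertex $z\neq x$ is the terminus of exactly one outward edge $e$, and $|G_x\cdot z|=|G_x\cdot e|$. Every pair $\{e,\bar e\}$ contains exactly one outward edge, except that $x$ and $\bar x$ are both outward when $x$ is an edge. Comparing \eqref{eq:cosets} with \eqref{eq:defZ}, we find
\begin{equation}\label{eq:zetaZ}
\zeta_{G,G_x,G_y}(s)=Z_s(w),\qquad\text{where }w=\pi(y).
\end{equation}
In particular the series converges at some real $s$. Then $a_n\leq\zeta_{G,G_x,G_y}(s)\,n^s$, which gives (i) and (ii).

Finally, $Z_s(w)=\epsilon+1+f_s\gamma$ for a column vector $\gamma$ and an integer $\epsilon$. If $w$ is a vertex, they are $\gamma=\one_{t^{-1}(w)}$ and $\epsilon=\one_U(w)-1$. If $w$ is an edge, they are $\gamma=\one_{\{w,\bar w\}}$ and $\epsilon=-\one_U(w)-1$. The identity $1+\beta M^{-1}\gamma=\det(M+\gamma\beta)/\det(M)$ now gives the determinant formula, with $\caU(s)=\gamma\beta_s$.\qed

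\subsection{Proof of Corollary C}\label{sus:C}
Let $K=G_x$ and $u=\pi(x)$. Polynomial growth places us in Case~2 above, so $\zeta_{G,K,K}(s)=Z_s(u)$. By Remark~\ref{rem:chi} and Proposition~\ref{prop:key}, the identity \eqref{eq:EP} holds whenever the form $Q$ of the matrix \eqref{eq:EG} is non-degenerate. For a weakly locally $\infty$-transitive action this form is \eqref{eq:Q}, which is non-degenerate. If $\Gamma$ is a tree, the space of circulations is zero and there is nothing to check.\qed

\section{A (P)-closed action for which the identity fails}\label{s:ex}

The last proof shows that a counterexample must have a degenerate form $Q$. We first compute the zeta function when the quotient is one loop, and then choose a suitable local action.

\subsection{The case of one loop}
Let $P$ be a finite permutation group with exactly two orbits $X_a$ and $X_{\bar a}$, both of size $n\geq3$. Assume that no point stabiliser fixes a second point. C.~Reid and S.~Smith proved that every local action diagram is realised by a (P)-closed action \cite[Theorem~1.2 and \S3]{rs}. In our situation this provides a (P)-closed action $(G,T)$ without inversions, whose quotient has one vertex $c$ and two edges $a,\bar a$. Each vertex stabiliser acts on the edges leaving that vertex as $P$ acts on $X_a\sqcup X_{\bar a}$, with the lifts of $b\in\{a,\bar a\}$ corresponding to $X_b$.

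As $T$ is locally finite, $G$ is t.d.l.c.~and has compact open vertex stabilisers. For a left Haar measure $\mu$ and every edge $e$, we have $\mu(G_{o(e)})=n\mu(G_e)=\mu(G_{t(e)})$. So all conjugates of a vertex stabiliser $K$ have the same volume, and $G$ is unimodular. By \eqref{eq:chiG}, $\tchi_G=(1-n)\mu_K$. The assumption on point stabilisers gives $|G_e\cdot e'|\geq2$ for every geodesic $(e,e')$. Hence $(G,K,K)$ has polynomial double-coset growth, by Theorem~B.

Let $p(s)$, $q(s)$ and $r(s)$ be the mean values of $|P_x\cdot y|^{-s-1}$ over the pairs $(x,y)$ in $X_a\times X_a$, in $X_{\bar a}\times X_{\bar a}$ and in $X_a\times X_{\bar a}$, respectively. Let $h_p$, $h_q$ and $h_r$ be the corresponding mean values of $\log_2|P_x\cdot y|$.

\begin{lem}\label{lem:loop}
If $h_p+h_q=2h_r$ and $h_p\neq h_q$, then \eqref{eq:EP} fails for $(G,K)$.
\end{lem}

\begin{proof}
All point stabilisers of $P$ have the same order, so $|P_x\cdot y|=|P_y\cdot x|$. Writing $\zeta=\zeta_{G,K,K}$ and ordering the edges as $a,\bar a$, we get from \eqref{eq:EG} and \eqref{eq:zetaZ} that
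\[
\caE=\begin{pmatrix}nr&nq-1\\np-1&nr\end{pmatrix},\qquad \zeta=1+n^{-s}\begin{pmatrix}1&1\end{pmatrix}(I-\caE)^{-1}\begin{pmatrix}1\\1\end{pmatrix}.
\]
Since $\zeta$ is not the constant $1$, inverting the matrix yields
\begin{align*}
\frac{n^{-s}}{\zeta-1}&=\frac{(1-nr)^2-(1-np)(1-nq)}{n(p+q-2r)}\\
&=1-\frac n4(p+q+2r)+\frac n4\cdot\frac{(p-q)^2}{p+q-2r}.
\end{align*}
The identity \eqref{eq:EP} says that $\zeta(-1)=1/(1-n)$, that is, that the left-hand side tends to $1-n$ as $s\to-1$. As $p(-1)=q(-1)=r(-1)=1$, this happens if and only if $(p-q)^2/(p+q-2r)$ tends to $0$.

Now $p'(-1)=-h_p\log2$, and likewise for $q$ and $r$. By hypothesis, $(p-q)^2$ vanishes at $-1$ to order exactly $2$, while $p+q-2r$ vanishes to order at least $2$. So their quotient does not tend to $0$.
\end{proof}

\subsection{Proof of Proposition D}
We construct $P$ as a wreath product. The numbers $\log_2n-h_\bullet$ can be read as mutual informations, and the choice below was guided by S.~Jakobsen's observation that mutual information matrices need not be positive semi-definite~\cite{jak}.

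Write $\F_4=\F_2(\theta)$. Let $F=\F_4^2\rtimes C_{18}$, where a generator of $C_{18}$ acts by $(v_1,v_2)\mapsto(\theta v_2,\theta v_1)$. Consider the subgroups $A=\F_4\times0$ and $B=\F_2\times\F_2$, of order $4$ and index $72$. The conjugates of $A$ are $\F_4\times0$ and $0\times\F_4$, and those of $B$ are $B$, $\theta B$ and $\theta^2B$. Distinct conjugates of the same subgroup intersect trivially. Each conjugate of $A$ meets each conjugate of $B$ in a group of order $2$.

Put $\Omega_a=F/A$, $\Omega_{\bar a}=F/B$ and $\Omega=\Omega_a\sqcup\Omega_{\bar a}$. Since $|F_x\cdot y|=4/|F_x\cap F_y|$, the mean values of $\log_2|F_x\cdot y|$ over $\Omega_a\times\Omega_a$, $\Omega_{\bar a}\times\Omega_{\bar a}$ and $\Omega_a\times\Omega_{\bar a}$ are, respectively,
\[
\tfrac12\cdot2=1,\qquad\tfrac23\cdot2=\tfrac43,\qquad1.
\]

Next, let $L=\Sym(3)^6\times\Sym(4)^8$ act coordinatewise on $\Sigma=\{1,2,3\}^6\times\{1,2,3,4\}^8$, and put $\ell=\log_2|\Sigma|=16+6\log_23$. No point stabiliser of $L$ fixes a second point. The mean value of $\log_2|L_i\cdot j|$ over $\Sigma\times\Sigma$ is
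\[
6\cdot\tfrac23+8\cdot\tfrac34\log_23=\ell-12.
\]

Let $P=L^\Omega\rtimes F$ act on $\Omega\times\Sigma$ as an imprimitive wreath product. Its orbits are $X_a=\Omega_a\times\Sigma$ and $X_{\bar a}=\Omega_{\bar a}\times\Sigma$, both of size $n=72|\Sigma|$. The orbit of $(y,j)$ under the stabiliser of $(x,i)$ is $(F_x\cdot y)\times\Sigma$ if $y\neq x$, and it is $\{x\}\times(L_i\cdot j)$ if $y=x$. In particular, no point stabiliser fixes a second point. The case $y=x$ accounts for $1/72$ of the pairs within one orbit, and for none of the mixed pairs. Therefore
\[
h_p=\ell+1-\tfrac{12}{72}=\ell+\tfrac56,\qquad h_q=\ell+\tfrac43-\tfrac{12}{72}=\ell+\tfrac76,\qquad h_r=\ell+1.
\]
Thus $h_p+h_q=2h_r$ and $h_p\neq h_q$, and Lemma~\ref{lem:loop} applies.\qed

\end{document}
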